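\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,bm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Ham}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\Ls}{\mathscr L}
\newcommand{\df}{\mathsf d_f}
\newcommand{\dL}{\mathsf d_{\mathscr L}}
\newcommand{\dO}{\mathsf d_{\mathfrak o}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tp}{\mathsf T}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\as}[1]{\textup{\textbf{(#1)}}}
\newenvironment{assumption}[1]{\begin{quote}\as{#1}\ }{\end{quote}}

\begin{document}

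\title[Optimal Locality in Self-Consistent Tight Binding Models]
{Optimal Locality Exponents in\\ Self-Consistent Tight Binding Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Site energies in self-consistent tight binding models depend exponentially weakly on distant atoms. We determine, up to a constant factor, the best exponent valid for all such models. It is the stability constant multiplied by the larger of the Fermi-temperature and the spectral gap; the previous bound contained the power $d+3$ of this energy in dimension $d$. At non-degenerate local minimisers of the free energy the stability constant enters only through its square root, and for repulsive interactions no stability assumption is needed. Explicit examples show that all three exponents are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Interatomic potentials and QM/MM schemes replace an electronic structure calculation by quantities that see only a bounded neighbourhood of each atom. Their justification is a decomposition of the energy of a configuration $y=\{y_\ell\}\subset\mathbb R^d$ of the form
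\begin{equation}\label{eq:intro}
 E(y)=\sum_\ell E_\ell(y),\qquad
 \Big|\frac{\partial^jE_\ell(y)}{\partial y_{m_1}\cdots\partial y_{m_j}}\Big|
 \lesssim e^{-\eta\max_l|y_\ell-y_{m_l}|}.
\end{equation}
The cut-off radius required for a given accuracy scales like $1/\eta$, so the size of $\eta$ matters as much as its existence.

The relevant energy is the distance $\df$ from the spectrum of the Hamiltonian to the singularities of the Fermi--Dirac function. It is of the order of the Fermi-temperature $T$ in a metal and of the gap in an insulator. For linear tight binding models, \eqref{eq:intro} holds with $\eta\gtrsim\df$ when $\df\le1$ \cite{CO,CLO,OTC}. Self-consistent models were treated by Thomas \cite{Th}, under the stability condition of E and Lu \cite{EL}. If $\dL$ denotes the stability constant and $\df,\dL\le 1$, then \cite[Theorem~2.1]{Th} gives
\begin{equation}\label{eq:old}
 \eta\gtrsim\df^{\,d+3}\,\dL .
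\end{equation}
For a three-dimensional metal this allows an interaction range of order $T^{-6}$, compared with $T^{-1}$ in the linear model.

To our knowledge, \eqref{eq:old} has remained the best bound for these models. Subsequent work has addressed body-order approximations \cite{TCO} and locality with the effective potential as an additional variable \cite{TBCO}. Finer exponents are obtained in \cite{FCOT} for linear models of crystals. Closest to our question, Canc\`es, Levitt and Thomas \cite{CLT} prove exponential decay of the force constants of a perfect crystal in the reduced Hartree--Fock model at $T>0$, and remark that their proof gives a rate $cT$. Their argument uses periodicity and the positivity of the Coulomb interaction. We assume neither periodicity nor a sign for the interaction.

\subsection{Summary of Results}

\subsubsection*{Locality Estimates}
In \S\ref{sec:results} we prove \eqref{eq:intro}, for $\df,\dL\le1$, with
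\begin{equation}\label{eq:new}
 \eta\gtrsim
 \begin{cases}
 \df\,\dL&\text{for every stable solution,}\\
 \df\sqrt{\dL}&\text{if the spectrum of the stability operator lies below $1$,}\\
 \df&\text{for repulsive interactions, with no stability assumption.}
 \end{cases}
\end{equation}
These bounds hold in every dimension, for arbitrary non-interpenetrating configurations, and uniformly in the temperature and the gap.

The difficulty is that the density response operator $A\ge0$ can have both norm and range of order $1/\df$. Conjugation by an exponential weight of rate $\theta$ then changes it by as much as $\theta/\df^2$, so a Combes--Thomas argument \cite{CT} in the operator norm only reaches $\df^2\dL$. We show that the change is $O(\theta/\df)$ \emph{relative to the quadratic form of $I+A$}. This form is exactly what is controlled when the stability operator is inverted.

\subsubsection*{Sharpness}
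In \S\ref{sec:sharp} we show that none of the rates in \eqref{eq:new} can be improved by more than a constant factor, at zero or at positive temperature, whatever the relative size of the small parameters $\df$ and $\dL$.

\medskip
Several ingredients are adapted from elsewhere. The sign of the response operator, and the resulting stability of repulsive models, are standard; see for example \cite{Le}. Lemma~\ref{lem:mult} is inspired by the principle that a causal and passive response function stays positive at complex wave vectors, which rests on Leontovich's relation; see \cite{CJSS,CLSZ}. Lemma~\ref{lem:off} follows the strategy of the clustering theorems \cite{Fr,HK}, with errors measured relative to $A$. The gain of a square root for positive definite operators is classical \cite{DMS}.

\subsection{Notation}
We write $\|\cdot\|$ for $\ell^2$ norms and the associated operator norms, $\|\cdot\|_{\mathrm F}$ for the Hilbert--Schmidt norm, and $\re X=\frac12(X+X^*)$. Functions on the set of atoms are identified with multiplication operators. The \emph{model constants} are the quantities $d,N_{\mathrm b},\mathfrak m,h_0,\gamma_0,\|v\|_\infty,\|v'\|_\infty$ of \S\ref{sec:model}. Unless stated otherwise, $c,C>0$ depend only on them and may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$.

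\section{Results: Locality Estimates}\label{sec:results}

\subsection{Tight Binding Model}\label{sec:model}
We use the model of \cite{Th}. Let $\Lambda\subset\mathbb R^d$ be finite or countable. For a displacement $u\colon\Lambda\to\mathbb R^d$, put $\bm r_{\ell k}=\ell+u(\ell)-k-u(k)$ and $r_{\ell k}=|\bm r_{\ell k}|$. Our only geometric hypothesis is the following.
\begin{assumption}{L}
There is $\mathfrak m>0$ with $r_{\ell k}\ge\mathfrak m$ whenever $\ell\ne k$.
\end{assumption}
Each atom carries $N_{\mathrm b}$ orbitals, labelled $a,b$, and an electronic density $\rho(\ell)$.
\begin{assumption}{TB}
The Hamiltonian is
\[
 \Ham(u;\rho)^{ab}_{\ell k}=h^{ab}_{\ell k}(\bm r_{\ell k})+v(\rho(\ell))\delta_{\ell k}\delta_{ab}.
\]
Here $v\colon\mathbb R\to\mathbb R$ is smooth and bounded with bounded derivatives. For some $\nu\ge1$ and $h_0,\gamma_0>0$, the real functions $h^{ab}_{\ell k}\in C^\nu(\mathbb R^d)$ satisfy $h^{ab}_{\ell k}(\xi)=h^{ba}_{k\ell}(-\xi)$ and $|\partial^\alpha h^{ab}_{\ell k}(\xi)|\le h_0e^{-\gamma_0|\xi|}$ for $|\alpha|\le\nu$.
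\end{assumption}

\subsection{Spatial Decomposition of Quantities of Interest}

\subsubsection{Local Quantities of Interest}
Let $\mathfrak o$ be bounded and holomorphic on the complex $\dO$-neighbourhood of $\sigma(\Ham(u;\rho))$, where $\dO>0$. The contribution of atom $\ell$ to this observable is
\[
 O_\ell(u;\rho)\coloneqq\sum_a\big[\mathfrak o(\Ham(u;\rho))\big]^{aa}_{\ell\ell}.
\]

\subsubsection{Self-consistency}
Fix a chemical potential $\mu$ and $\beta=1/T\in(0,\infty]$. Let $f(z)=(1+e^{\beta z})^{-1}$, interpreted as the indicator function of $\{\re z<0\}$ when $\beta=\infty$, and set
\begin{equation}\label{eq:df}
 \df\coloneqq\dist\big(\mu+i\pi T,\sigma(\Ham(u;\rho))\big),\qquad \ep\coloneqq\min\{1,\df\}.
\end{equation}
We always assume $\df>0$, which is a restriction only at $T=0$. The choice $\mathfrak o=f(\,\cdot-\mu)$ gives the \emph{density}, which we denote by $F_\ell(u;\rho)$. The choice $\mathfrak o=2T\log(1-f(\,\cdot-\mu))$, or its limit $2(z-\mu)f(z-\mu)$ at $T=0$, gives the \emph{site energy}. For both, $\dO=\df/2$ is admissible.
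\begin{assumption}{SC}
The density solves $\rho=F(u;\rho)$.
\end{assumption}

\subsubsection{Stability}
The \emph{stability operator} $\Ls$ is the Jacobian of $F(u;\cdot\,)$ at $\rho$.
\begin{assumption}{STAB}
$I-\Ls$ is invertible on $\ell^2(\Lambda)$. In this case $\dL\coloneqq\|(I-\Ls)^{-1}\|^{-1}$.
\end{assumption}
Under \as{STAB}, the implicit function theorem assigns to each small displacement of finitely many atoms a unique self-consistent density that is $\ell^2$-close to $\rho$; see \cite[Lemma~5.1]{Th} and \S\ref{sec:pfmain}. Inserting this density into $O_\ell$ defines a $C^\nu$ function $O^{\mathrm{sc}}_\ell$ of the displacement.

\subsubsection{Locality}

\begin{theorem}[Locality Estimates]\label{thm:main}
Assume \as{L}, \as{TB}, \as{SC} and one of the following.
\begin{itemize}
\item[(i)] \as{STAB} holds. Put $\mathsf s\coloneqq\min\{1,\dL\}$.
\item[(ii)] $\sigma(\Ls)\subset(-\infty,1)$. Put $\mathsf s\coloneqq\min\{1,\dL\}^{1/2}$.
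\item[(iii)] $v'(\rho(\ell))\ge0$ for all $\ell\in\Lambda$. Put $\mathsf s\coloneqq1$.
\end{itemize}
Then \as{STAB} holds and, for $1\le j\le\nu$, $\ell,m_1,\dots,m_j\in\Lambda$ and $1\le i_1,\dots,i_j\le d$,
\begin{equation}\label{eq:main}
 \bigg|\frac{\partial^jO^{\mathrm{sc}}_\ell(u)}{\partial[u(m_1)]_{i_1}\cdots\partial[u(m_j)]_{i_j}}\bigg|
 \le C_j\,e^{-\eta\max_l r_{\ell m_l}},\qquad
 \eta\coloneqq c\min\{\dO,\ \ep\,\mathsf s\}.
\end{equation}
The constant $c>0$ depends only on the model constants. The prefactor $C_j$ depends only on these, on $j$, $\|v\|_{C^j}$ and $\sup|\mathfrak o|$, and polynomially on $1/\eta$.
\end{theorem}

The proof is given in \S\ref{sec:proofs}.

\begin{remark}[Comparison with \cite{Th}]
Since $\max_lr_{\ell m_l}\ge j^{-1}\sum_lr_{\ell m_l}$, part (i) gives \cite[Theorem~2.1]{Th} with the factor $\df^{\,d+3}$ replaced by $\df$ when $\df\le1$. In \cite{Th}, $\df$ is the distance from the spectrum to an integration contour. That distance is at most \eqref{eq:df}, provided that at $T=0$ we place $\mu$ in the middle of the gap, which does not change $F$.

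The constant $\dL$ is described in \cite{Th} both as a distance to the spectrum and through the norm of $(I-\Ls)^{-1}$. These can differ, as $\Ls$ need not be normal, and we use the norm. Our bound is also stronger, for small $\df$, under the other reading. Indeed, in the notation of \eqref{eq:LAD} below,
\[
 (I-\Ls)^{-1}=I-A^{1/2}(I+A^{1/2}DA^{1/2})^{-1}A^{1/2}D,
\]
which gives $\dL\ge c\,\ep\min\{1,\dist(1,\sigma(\Ls))\}$.
\end{remark}

\begin{remark}
For a finite system at $T>0$, the hypothesis in (ii) says that the Hessian of the free energy with respect to the density matrix is positive definite. The hypothesis in (iii) holds for every solution of \as{SC} when $v$ is non-decreasing.
\end{remark}

\section{Results: Sharpness of the Exponents}\label{sec:sharp}

For the density and the site energy, Theorem~\ref{thm:main} gives $\eta\asymp\ep\,\mathsf s$. This is the correct order.

\begin{theorem}[Sharpness]\label{thm:sharp}
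For each $d\ge1$ there are fixed model constants and $n_0,\delta_0,C_*>0$ with the following property. Choose one of the cases \textup{(i)--(iii)} of Theorem~\ref{thm:main}, an integer $n\ge n_0$, $\beta\in[n,\infty]$ and $\delta\in(0,\delta_0]$. Then there is a periodic chain in $\mathbb R^d$ satisfying the hypotheses of that case such that:
\begin{itemize}
\item[(a)] $\df\asymp1/n$ and, in cases \textup{(i)} and \textup{(ii)}, $\dL\asymp\delta$;
\item[(b)] if $O_\ell$ is the density or the site energy, and
\[
 \sup_{\ell,m\in\Lambda}e^{\eta r_{\ell m}}\Big|\frac{\partial O^{\mathrm{sc}}_\ell(u)}{\partial[u(m)]_1}\Big|<\infty,
\]
then $\eta\le C_*\,\ep\,\mathsf s$.
\end{itemize}
\end{theorem}

Taking $\beta=\infty$ shows that the dependence on the gap is sharp, and taking $\beta=n$ does the same for the temperature. The proof is given in \S\ref{sec:pfsharp}.

\section{Conclusions}
For a fixed stability constant, the interaction range of a self-consistent tight binding model obeys the same bound $O(1/\df)$ as that of a linear model. It can be longer only near an instability, by a factor $\dL^{-1/2}$ at local minimisers and $\dL^{-1}$ in general. In repulsive models no such factor appears.

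These rates are optimal over the class \as{TB}. Particular materials may be more local, as happens for linear models in \cite{FCOT}. We have not optimised the constant $c$ or the prefactors. Unscreened Coulomb interactions lie outside the model, and for insulators they lead to algebraic decay \cite{CLT}.

\section{Proofs: Locality Estimates}\label{sec:proofs}

\subsection{Preliminaries}
Write $H=\Ham(u;\rho)-\mu$ and translate $\mathfrak o$ accordingly. Put
\[
 \sigma=\sigma(H),\qquad g=\dist(0,\sigma),\qquad N=\beta g,\qquad\text{so that}\quad \df^2=g^2+\pi^2T^2 .
\]
By \as{L} and \as{TB}, $\sigma$ has diameter at most $C$. Let $\Omega_r$ be the open complex $r$-neighbourhood of $\sigma$. For $r\le1$, the boundary $\mathscr C_r$ of $\{\dist(\re z,\sigma)\le r/2,\ |\im z|\le r/2\}$ surrounds $\sigma$ inside $\Omega_r$, has length at most $C$, and has distance at least $r/2$ from $\sigma$. When $T>0$, the set $\Omega_{3\df/4}$ has distance at least $\pi T/4$ from the poles of $f$, and so
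\begin{equation}\label{eq:fbound}
 |f(\pm z)|\le C\min\{1,e^{\mp\beta\re z}\},\qquad z\in\Omega_{3\df/4}.
\end{equation}

A \emph{weight} is a bounded function $\phi\colon\Lambda\to\mathbb R$ with $|\phi_\ell-\phi_k|\le r_{\ell k}$. For an operator $X$ we write $X_\theta=e^{\theta\phi}Xe^{-\theta\phi}$. All estimates will be uniform in $\phi$. Schur's test gives $\|H_\theta-H\|\le C|\theta|$ for $|\theta|\le\gamma_0/2$, and a Neumann series gives the Combes--Thomas bound
\begin{equation}\label{eq:CT}
 \big\|[(H-z)^{-1}]_\theta\big\|\le2/\mathfrak d
 \qquad\text{if }\dist(z,\sigma)\ge\mathfrak d\text{ and }|\theta|\le c\min\{1,\mathfrak d\}.
\end{equation}

A \emph{kernel} is a bounded Borel function $\kappa$ on $\sigma\times\sigma$; its transpose is $\kappa^\tp(x,y)=\kappa(y,x)$. Using the joint functional calculus, define an operator on $\ell^2(\Lambda)$ by
\[
 \A[\kappa]\coloneqq J^*\kappa(H\otimes I,I\otimes H)J,\qquad
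 Jw\coloneqq\sum_{\ell,a}w_\ell\,e_{\ell a}\otimes e_{\ell a},
\]
where $(e_{\ell a})$ is the orbital basis. We call $\kappa$ \emph{local with bound $M$} if $\kappa=\kappa'+(\kappa'')^\tp$, where $\kappa'$ and $\kappa''$ extend to Borel functions on $\sigma\times\Omega_{1/2}$ that are holomorphic in the second variable and bounded by $M$.

\begin{lemma}\label{lem:calc}
\begin{itemize}
\item[(a)] $\|\A[\kappa]\|\le N_{\mathrm b}\sup|\kappa|$ and $\A[\kappa^\tp]=\A[\kappa]$. If $\kappa$ is real, then $\A[\kappa]$ is real and symmetric.
\item[(b)] If $|\kappa|\le\tilde\kappa$, then $\A[\tilde\kappa]\ge0$ and $|\langle w',\A[\kappa]w\rangle|^2\le\langle w',\A[\tilde\kappa]w'\rangle\langle w,\A[\tilde\kappa]w\rangle$.
\item[(c)] If $\kappa\ge0$, $\lambda$ is a real Borel function on $\{\kappa>0\}$ and $t_\ell\in\mathbb R$, then the matrix with entries $\A[\kappa\cos((t_\ell-t_k)\lambda)]_{\ell k}$ is positive semi-definite.
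\item[(d)] There is $\gamma\in(0,1]$, depending only on the model constants, such that $|\A[\kappa]_{\ell k}|\le CMe^{-\gamma r_{\ell k}}$ whenever $\kappa$ is local with bound $M$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), note that $J^*J=N_{\mathrm b}I$, that the range of $J$ is fixed pointwise by the exchange of tensor factors, and that $H$ is real and symmetric. Part (b) is the Cauchy--Schwarz inequality. The quadratic form in (c), evaluated at a finitely supported $w$, equals
\[
 \frac12\sum_\pm\Big\|\sum_kw_k\,(\kappa^{1/2}e^{\pm it_k\lambda})(H\otimes I,I\otimes H)Je_k\Big\|^2 .
\]
For (d), Cauchy's formula in the second variable gives
\[
 \A[\kappa']_{\ell k}=\frac1{2\pi i}\oint_{\mathscr C_{1/2}}\sum_{a,b}[\kappa'(H,z)]^{ab}_{\ell k}\,[(z-H)^{-1}]^{ab}_{\ell k}\dd z .
\]
The first factor is at most $M$ and the second decays by \eqref{eq:CT}. By (a), the same applies to $(\kappa'')^\tp$.
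\end{proof}

The \emph{response operator} is $A\coloneqq\A[K]\ge0$, where
\[
 K(x,y)\coloneqq\frac{f(y)-f(x)}{x-y},\qquad K(x,x)\coloneqq-f'(x).
\]
Differentiating the contour integral for $F$, and using $\frac1{2\pi i}\oint\frac{f(z)\dd z}{(z-x)(z-y)}=-K(x,y)$, we find
\begin{equation}\label{eq:LAD}
 \Ls=-AD,\qquad D\coloneqq\operatorname{diag}\big(v'(\rho(\ell))\big).
\end{equation}
At $T=0$, $K$ equals $K_\infty\coloneqq|x-y|^{-1}\mathbf 1_{xy<0}$. For $T>0$,
\begin{equation}\label{eq:K1}
 K(x,y)=\big[f(x)f(-y)+f(y)f(-x)\big]\frac{\tanh(\beta(x-y)/2)}{x-y}.
\end{equation}
In particular $K(x,y)=K(y,x)=K(-x,-y)$, and
\begin{equation}\label{eq:K2}
 K(x,y)\asymp\frac{e^{-\beta\min\{x,y_+\}}}{T+|x-y|}\qquad\text{for }x\ge0,\quad y_+\coloneqq\max\{y,0\}.
\end{equation}
It follows that $\|A\|\le C/\ep$ at every temperature. We shall work in the norm
\[
 \|w\|_*^2\coloneqq\|w\|^2+\langle w,Aw\rangle .
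\]

\subsection{Slowly Varying Multipliers}
For $\psi\colon\Lambda\to\mathbb C$, define the submultiplicative norm
\[
 \|\psi\|_\Lip\coloneqq\|\psi\|_\infty+\sup_{\ell\ne k}\frac{|\psi_\ell-\psi_k|}{\ep\,r_{\ell k}} .
\]

\begin{lemma}\label{lem:mult}
If $\df\le1$, then $\|\psi w\|_*\le C\|\psi\|_\Lip\|w\|_*$.
\end{lemma}

\begin{proof}
Let $\mathsf M$ be the best constant in this inequality. It is finite because $A$ is bounded. Fix $N_0\ge2$, to be chosen at the end. In this proof $C_0$ denotes constants that may depend on $N_0$, while $C$ does not. We call the system \emph{cold} if $N_0<N<\infty$; then $g\le\ep\le2g$. Otherwise either $T=0$, or $N\le N_0$ and $T\le\ep\le C_0T$.

\emph{Step 1: an equivalent kernel.} Put
\[
 m_0=\ep^{-2}(f(y)-f(x))(x-y),\qquad \lambda_0^2=\ep^{-2}(x-y)^2,\qquad m_1=\beta e^{-\beta|x|},
\]
with $m_1=0$ at $T=0$. If the system is not cold, let $\lambda_1^2=\lambda_0^2$. If it is cold, let
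\[
 \lambda_1^2=t+t^2/N^2,\qquad t=N_0+\beta\sgn(x)(y-x).
\]
This is negative exactly when $-N^2<t<0$. Let $\kappa_i=m_i/(1+\lambda_i^2)$ where $\lambda_i^2\ge0$ and $\kappa_i=0$ elsewhere, and put $\kappa=\kappa_0+\kappa_1$. We claim that
\begin{equation}\label{eq:equiv}
 \kappa\le C_0K,\qquad K\le\Theta\,(\kappa+\kappa^\tp),
\end{equation}
where $\Theta=CN_0$ in the cold case and $\Theta=C_0$ otherwise. All the formulas are invariant under $(x,y)\mapsto(-x,-y)$, so we may take $x\ge0$.

First, $\kappa_0=K\lambda_0^2/(1+\lambda_0^2)\le K$. If $N\le N_0$, or if the system is cold and $t\ge0$, then $1+\beta|x-y|\le C_0(1+\lambda_1^2)$, and \eqref{eq:K2} gives $\kappa_1\le C_0K$. If the system is cold and $t<0$, then $\beta(x-y)=N_0+|t|$ and $\beta x\ge N$, so \eqref{eq:K2} gives
\begin{equation}\label{eq:m1}
 m_1\le C(1+N_0+|t|)\,e^{-\min\{N,\,N_0+|t|\}}K .
\end{equation}
For $t\le-N^2$ we have $1+\lambda_1^2\ge|t|/N^2$, and hence $\kappa_1\le CN^2e^{-N}K\le CK$. This proves the first inequality in \eqref{eq:equiv}.

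For the second, $K\le17\kappa_0$ if $|x-y|\ge\ep/4$, so let $|x-y|<\ep/4$. If $T=0$, then $K=0$. If $N\le N_0$, then $K\le C_0\kappa_1$ by \eqref{eq:K2}. In the cold case $x$ and $y$ have the same sign, and after transposing we may assume $0<x\le y$. Then $0\le t\le N^2$, so
\[
 1+\lambda_1^2\le1+2t\le3N_0(1+\beta|x-y|),
\]
and $K\le CN_0\kappa_1$ by \eqref{eq:K2}.

\emph{Step 2: trading an exponential for an oscillation.} Consider the entire function
\[
 \Phi(s,\lambda^2)\coloneqq\frac{\cosh s-\cos(s\lambda)}{1+\lambda^2}=\int_0^s\sinh(s-s')\cos(s'\lambda)\dd s' .
\]
For real $|s|\le1$ it satisfies $|\Phi|\le s^2e^{|s\im\lambda|}$. By construction,
\begin{equation}\label{eq:trade}
 \kappa\cosh s=\sum_{i=0,1}\kappa_i\cos(s\lambda_i)+P_s-E_s,
\end{equation}
where
\[
 P_s\coloneqq\sum_{i=0,1}m_i\Phi(s,\lambda_i^2),\qquad E_s\coloneqq m_1\Phi(s,\lambda_1^2)\mathbf 1_{\lambda_1^2<0}.
\]
We claim that, for real $|s|\le1$,
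\begin{equation}\label{eq:Ps}
 P_s\text{ is local with bound }C_0(s/\ep)^2e^{|s|/\ep}\le C_0e^{2|s|/\ep}.
\end{equation}
The term $i=0$ is the sum of $\ep^{-2}f(x)(y-x)\Phi(s,\lambda_0^2)$ and its transpose, and for $y\in\Omega_{1/2}$ we have $|y-x|\le C$ and $|\im\lambda_0|\le1/\ep$. If $N\le N_0$, the term $i=1$ is bounded in the same way, since $m_1\le\beta\le C_0/\ep$. In the cold case, write $\lambda_1^2=(t/N+N/2)^2-N^2/4$. The function $2(\im\sqrt z)^2=|z|-\re z$ is subadditive, so
\[
 |\im\lambda_1|\le|\im y|/g+N/2\le1/\ep+N/2 .
\]
Since $m_1e^{N/2}\le Ne^{-N/2}/g\le C/\ep$, the claim \eqref{eq:Ps} follows.

The kernel $E_s$ vanishes unless the system is cold and $-N^2<t<0$. There $|\lambda_1|\le\min\{\sqrt{|t|},N/2\}$, and $|\Phi|\le Ce^{|\lambda_1|}$ for complex $|s|\le1$. We combine this with \eqref{eq:m1}, using $|\lambda_1|\le\sqrt{|t|}$ if $N_0+|t|\le N$ and $|\lambda_1|\le N/2$ otherwise. In both cases $|E_s|\le Ce^{-N_0/3}K$. Cauchy's estimates now give
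\begin{equation}\label{eq:Es}
 E_s=\sum_{n\ge0}E^{(n)}s^n,\qquad|E^{(n)}|\le Ce^{-N_0/3}K .
\end{equation}

\emph{Step 3: Harnack's inequality.} Let $\psi$ be real with $\|\psi\|_\Lip\le\gamma/4$, and let $w$ be finitely supported with $\|w\|_*=1$. Define the entire function
\[
 h(\zeta)\coloneqq\sum_{\ell,k}\overline{w_\ell}\,w_k\,e^{i\zeta(\psi_k-\psi_\ell)}\A[\kappa]_{\ell k}.
\]
Let $\zeta=q+i\tau$ with $|\zeta|\le1$, and put $\tilde w=e^{iq\psi}w$ and $s_{\ell k}=\tau(\psi_\ell-\psi_k)$. As $\A[\kappa]$ is real and symmetric,
\[
 \re h(\zeta)=\sum_{\ell,k}\overline{\tilde w_\ell}\,\tilde w_k\,\A[\kappa\cosh s_{\ell k}]_{\ell k}.
\]
Insert \eqref{eq:trade}, noting that $|s_{\ell k}|\le1/2$ and $2|s_{\ell k}|/\ep\le\gamma r_{\ell k}/2$. The cosine terms contribute a non-negative amount, by Lemma~\ref{lem:calc}(c). By \eqref{eq:Ps} and Lemma~\ref{lem:calc}(d), $|\A[P_{s_{\ell k}}]_{\ell k}|\le C_0e^{-\gamma r_{\ell k}/2}$, so $P_s$ contributes at most $C_0$ in modulus. For $E_s$ we expand $s_{\ell k}^n$ binomially. Since $\|\psi^j\tilde w\|_*\le2\cdot4^{-j}\mathsf M$, Lemma~\ref{lem:calc}(b) and \eqref{eq:Es} bound its contribution by
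\[
 Ce^{-N_0/3}\sum_{n\ge0}\sum_{j=0}^n\binom nj\|\psi^j\tilde w\|_*\|\psi^{n-j}\tilde w\|_*\le Ce^{-N_0/3}\mathsf M^2 .
\]
Thus $\re h+\Xi\ge0$ on the unit disc, where $\Xi=C_0+Ce^{-N_0/3}\mathsf M^2$ in the cold case and $\Xi=C_0$ otherwise. Harnack's inequality gives $h(\pm\frac12)\le3h(0)+2\Xi$. By \eqref{eq:equiv}, $h(0)\le C_0$ and
\[
 \|e^{\pm i\psi/2}w\|_*^2\le1+2\Theta\,h(\pm\tfrac12)\le C_0+CN_0e^{-N_0/3}\mathsf M^2 .
\]
Every real $\chi$ with $\|\chi\|_\Lip\le\gamma/16$ equals $\sin(\psi/2)$ for $\psi=2\arcsin\chi$, and this $\psi$ has $\|\psi\|_\Lip\le\gamma/4$. By linearity and density,
\[
 \mathsf M^2\le C_0+CN_0e^{-N_0/3}\mathsf M^2 .
\]
Choosing $N_0$ so that $CN_0e^{-N_0/3}\le\frac12$ completes the proof.
\end{proof}

\subsection{Off-Diagonal Decay}

\begin{lemma}\label{lem:off}
Let $\df\le1$. If $r_{\ell k}\ge r$ for all $\ell\in\operatorname{supp}w'$ and $k\in\operatorname{supp}w$, then
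\[
 |\langle w',Aw\rangle|\le Ce^{-c\ep r}\|w'\|_*\|w\|_* .
\]
\end{lemma}

\begin{proof}
Normalise $\|w\|_*=\|w'\|_*=1$ and write $[\kappa]=\langle w',\A[\kappa]w\rangle$. By Lemma~\ref{lem:calc} and Schur's test,
\begin{equation}\label{eq:two}
 |[\kappa]|\le M\ \text{ if }|\kappa|\le MK,\qquad
 |[\kappa]|\le CMe^{-\gamma r/2}\ \text{ if $\kappa$ is local with bound $M$}.
\end{equation}

\emph{Step 1: approximation by local kernels.} We show that
\begin{equation}\label{eq:far}
 |[K]|\le Ce^{N/2}e^{-c\ep r}\quad(T>0),\qquad |[K]|\le Ce^{-c\ep r}\quad(T=0).
\end{equation}
Let $a=8/\ep$ and $n=\lfloor\gamma r/(4a)\rfloor$. Since $|[K]|\le1$, we may assume $n\ge1$, and so $r\ge1/\ep$. With $z=y-x$, define
\[
 b(z)=\Big(\frac{\sin az}{az}\Big)^n,\qquad
 \Pi(x,y)=-\sum_{j=1}^n\frac{f^{(j)}(x)}{j!}z^{j-1},
\]
and split $K=K(1-b)+\Pi b+(K-\Pi)b$. We have $|b(z)|\le e^{na|\im z|}\min\{1,|az|^{-n}\}$.

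Apply Cauchy's estimates on the disc of radius $\ep/2$ about $x$, to $f$ if $x\ge0$ and to $1-f$ if $x<0$. By \eqref{eq:fbound} and $\beta\ep\le N+\pi$,
\[
 |f^{(j)}(x)|/j!\le M_x(2/\ep)^j\quad(j\ge1),\qquad M_x\coloneqq Ce^{N/2-\beta|x|}\le C .
\]
At $T=0$ this holds with $M_x=0$. Summing geometric series,
\begin{equation}\label{eq:Pi}
\begin{aligned}
 &|\Pi|\le4M_x/\ep,\quad|K-\Pi|\le(4M_x/\ep)(2|z|/\ep)^n&&\text{if }|z|\le\ep/4,\\
 &|\Pi|\le(M_x/|z|)(4|z|/\ep)^n&&\text{if }|z|>\ep/4 .
\end{aligned}
\end{equation}
Hence $\Pi b$ is local with bound $C\ep^{-1}e^{na}$. The kernel $K(1-b)$ is the sum of $f(x)(1-b(z))/z$ and its transpose. It is local with bound $2e^{na}$, where for $|z|\le1$ we use the maximum principle. By \eqref{eq:two}, these two kernels contribute at most $Cre^{-\gamma r/4}\le Ce^{-c\ep r}$.

On $\sigma\times\sigma$, \eqref{eq:Pi} gives
\[
 |(K-\Pi)b|\le C2^{-n}\Big(K+\frac{M_x}{\max\{\ep,|z|\}}\Big).
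\]
For $T>0$ the last fraction is at most $Ce^{N/2}K$, by \eqref{eq:K2} and $T\le\ep$. For $T=0$ it vanishes. This proves \eqref{eq:far}, and with it the lemma when $T=0$ or $N\le2$.

\emph{Step 2: removing the factor $e^{N/2}$.} Let $2<N<\infty$, so that $g\le\ep\le2g$. The estimate \eqref{eq:far} suffices when $r\ge C\beta$. Replacing $r$ by $\min\{r,\beta\}$ in the remaining range, we may assume $0<r\le\beta$. Define
\[
 Y_\zeta(x,y)=f(x)f(-y)\int_0^\zeta e^{\tau(x-y)}\dd\tau\quad(x>0),\qquad
 Y_\zeta(x,y)=Y_\zeta(-x,-y)\quad(x<0).
\]
The identity $f(x)f(-y)e^{\beta(x-y)}=f(y)f(-x)$ shows that $K=Y_{\beta/2}+Y_{\beta/2}^\tp$ when $xy>0$. When $xy<0$, each of $Y_{\beta/2}$, $Y^\tp_{\beta/2}$ and $|K-K_\infty|$ is at most $2e^{-N}K_\infty$. Hence $K_\infty\le CK$ and
\[
 \big|K-K_\infty-Y_{\beta/2}-Y_{\beta/2}^\tp\big|\le Ce^{-N}K\le Ce^{-gr}K .
\]
Step~1, applied to the same operator $H$ at zero temperature, gives $|[K_\infty]|\le Ce^{-cgr}$. It remains to estimate the entire function $G(\zeta)=[Y_\zeta]$ at $\zeta=\beta/2$.

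On the half-disc $\{|\zeta|\le\beta,\ \re\zeta\ge0\}$ we have
\[
 \Big|\int_0^\zeta e^{\tau(x-y)}\dd\tau\Big|\le\max\{1,e^{(x-y)\re\zeta}\}\min\Big\{\beta,\frac2{|x-y|}\Big\}.
\]
By \eqref{eq:K1}, $|Y_\zeta|\le CK$ there, and so $|G|\le C$.

Now let $\zeta=it$ with $t$ real and $|t|\le\gamma r/4$. In the definition of $Y_\zeta$ for $x>0$, substitute $f(-y)=1-f(y)$ and use $f(x)\le e^{-N}$; treat $x<0$ by reflection. The term coming from $1$ is local with bound $e^{-N}|t|e^{|t|/2}\le e^{-N}e^{\gamma r/4}$. The term coming from $f(y)$ is at most $Ce^{-N}K$ in modulus, by \eqref{eq:K1}. Therefore $|G(it)|\le Ce^{-N}$ by \eqref{eq:two}.

Seen from $\beta/2$, this segment has harmonic measure at least $cr/\beta$ in the half-disc. The two-constants theorem gives $|G(\beta/2)|\le Ce^{-cNr/\beta}=Ce^{-cgr}$, as required.
\end{proof}

\subsection{Weighted Estimates for the Stability Operator}

\begin{lemma}[Relative Combes--Thomas Estimate]\label{lem:rel}
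For complex $\theta$ with $|\theta|\le c\ep$,
\[
 |\langle w',A_\theta w\rangle|\le C\|w'\|_*\|w\|_* .
\]
\end{lemma}

\begin{proof}
If $\df\ge1$, then $f$ is bounded on $\Omega_{3/4}$. Hence $K$ is local with bound $C$, and Schur's test applies.

Let $\df<1$, $|\theta|\le\ep$, and let $w,w'$ be finitely supported. We use the partition of unity
\[
 \chi_p(\ell)=\prod_{i=1}^d\big(1-|\ep[\ell+u(\ell)]_i-p_i|\big)_+,\qquad p\in\mathbb Z^d,
\]
discarding members that vanish identically. Let $\phi^p$ be a value of $\phi$ on the support of $\chi_p$, and set
\[
 \psi_p=\chi_pe^{-\theta(\phi-\phi^p)},\qquad\psi_p'=\chi_pe^{\bar\theta(\phi-\phi^p)}.
\]
Each support has diameter at most $C/\ep$, and each atom lies in at most $2^d$ of them. Thus $\|\sum_p\pm\psi_p\|_\Lip\le C$ for every choice of signs. Applying Lemma~\ref{lem:mult} and averaging the squared norms over the signs gives $\sum_p\|\psi_pw\|_*^2\le C\|w\|_*^2$. The same holds for $\psi_p'$ and $w'$. By Lemma~\ref{lem:off},
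\[
 |\langle w',A_\theta w\rangle|
 =\Big|\sum_{p,q}e^{\theta(\phi^p-\phi^q)}\langle\psi_p'w',A\psi_qw\rangle\Big|
 \le C\sum_{p,q}e^{(|\theta|/\ep-c)|p-q|}\|\psi'_pw'\|_*\|\psi_qw\|_* .
\]
For $|\theta|\le c\ep/2$ we conclude by Schur's test on $\mathbb Z^d$.
\end{proof}

\begin{lemma}\label{lem:inv}
In each case of Theorem~\ref{thm:main}, \as{STAB} holds and
\[
 \big\|[(I-\Ls)^{-1}]_\theta\big\|\le C\ep^{-1/2}\mathsf s^{-2}\qquad\text{for real }|\theta|\le c\,\ep\,\mathsf s .
\]
\end{lemma}

\begin{proof}
Let $\alpha=\frac12(1+\|v'\|_\infty)^{-1}$ and define
\[
 B=A+\alpha I,\qquad Q=I+B^{1/2}D(I-\alpha D)^{-1}B^{1/2},\qquad Z(\theta)=B^{-1/2}B_\theta B^{-1/2}.
\]
Since $D$ commutes with $\phi$, \eqref{eq:LAD} gives
\begin{equation}\label{eq:fact}
 I-\Ls_\theta=B^{1/2}Z(\theta)\big[Q+Z(\theta)^{-1}-I\big]B^{-1/2}(I-\alpha D)
\end{equation}
whenever $Z(\theta)$ is invertible. We have $\|B^{1/2}w\|\asymp\|w\|_*$, so Lemma~\ref{lem:rel} bounds the entire function $Z$ by $C$ on $\{|\theta|\le c\ep\}$. Moreover $Z(0)=I$, and $Z'(0)=B^{-1/2}[\phi,B]B^{-1/2}$ is skew-adjoint. By Cauchy's estimates, after decreasing $c$,
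\begin{equation}\label{eq:Z}
 \|Z(\theta)^{-1}-I\|\le C|\theta|/\ep,\qquad\|\re(Z(\theta)^{-1}-I)\|\le C\theta^2/\ep^2\qquad\text{for real }|\theta|\le c\ep .
\end{equation}
As $\|B^{1/2}\|\|B^{-1/2}\|\le C\ep^{-1/2}$, it suffices to show that the bracket in \eqref{eq:fact} has an inverse of norm at most $C\mathsf s^{-2}$.

(i) By \eqref{eq:fact} at $\theta=0$, the self-adjoint operator $Q$ is similar to $(I-\Ls)(I-\alpha D)^{-1}$. The norm of $Q^{-1}$ equals its spectral radius, so
\begin{equation}\label{eq:Q}
 \|Q^{-1}\|\le\|(I-\alpha D)(I-\Ls)^{-1}\|\le2/\dL .
\end{equation}
The first bound in \eqref{eq:Z} and a Neumann series give the claim.

(ii) Decrease $\alpha$ continuously to $0$. The operator $Q$ varies continuously in norm and stays self-adjoint. It is invertible for $\alpha>0$, as in (i). At $\alpha=0$ it equals $I+A^{1/2}DA^{1/2}$, whose spectrum agrees with that of $I-\Ls$ away from the point $1$ and is therefore positive. Hence $Q>0$ for our value of $\alpha$, and \eqref{eq:Q} gives $Q\ge\frac12\mathsf s^2I$. By the second bound in \eqref{eq:Z}, the bracket has real part at least $\frac14\mathsf s^2I$ when $|\theta|\le c\,\ep\,\mathsf s$. Its inverse therefore exists and has norm at most $4\mathsf s^{-2}$.

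(iii) Here $D\ge0$, so $Q\ge I$. Then \eqref{eq:fact} at $\theta=0$ gives \as{STAB}, and we finish as in (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Locality Estimates}\label{sec:pfmain}
Here constants have the dependencies stated for $C_j$. Displace the atoms by $\sum_l\xi_l\,\mathrm e_{i_l}\delta_{m_l}$, where $\xi\in\mathbb R^j$ is small. For $S\subset\{1,\dots,j\}$, write $\partial_S=\prod_{l\in S}\partial_{\xi_l}$, evaluated at $\xi=0$. Let $H^{\mathrm L}$ be the matrix with entries $h^{ab}_{\ell k}(\bm r_{\ell k})$.

By \as{TB}, the change in $H$ is a Hilbert--Schmidt operator that depends in a $C^\nu$ way on $\xi$ and on the change in $\rho$, measured in $\ell^2$. The map $X\mapsto f(H+X)-f(H)$ is analytic near $0$ in the Hilbert--Schmidt class. The implicit function theorem therefore gives the $C^\nu$ branch of self-consistent densities that defines $O_\ell^{\mathrm{sc}}$, and we differentiate along this branch.

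Choose $c$ in \eqref{eq:main} so small that $\eta\le\gamma_0/2$, that Lemma~\ref{lem:inv} applies with $\theta=\eta$, and that \eqref{eq:CT} applies with $\theta=\eta$ on the contours $\mathscr C_{\ep/2}$ and $\mathscr C_{\min\{1,\dO\}}$. For $R>0$ let $\phi^{(l)}_k=\min\{r_{km_l},R\}$. We prove by induction on $\#S$ that, uniformly in $R$,
\begin{equation}\label{eq:ind}
 \|e^{\eta\phi^{(l)}}\partial_S\rho\|+\|e^{\eta\phi^{(l)}}\partial_SH\|_{\mathrm F}+\|(\partial_SH)_\eta\|\le C\qquad\text{for all }l\in S,
\end{equation}
where the last norm is formed with an arbitrary weight.

Write $\partial_SH=D\partial_S\rho+X_S$. By the chain rule, $X_S$ is the sum of $\partial_SH^{\mathrm L}$ and of diagonal terms $v^{(p)}(\rho)\,\partial_{S_1}\rho\cdots\partial_{S_p}\rho$, indexed by the partitions of $S$ into $p\ge2$ blocks. The matrix $\partial_SH^{\mathrm L}$ is supported in the rows and columns of atom $m_l$, and its entries are bounded by $h_0e^{-\gamma_0r_{\ell k}}$. Together with the induction hypothesis, this shows that $X_S$ satisfies the two bounds claimed for $\partial_SH$.

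With $\mathscr R_z=(z-H)^{-1}$ we have
\begin{equation}\label{eq:dR}
 \partial_S\mathscr R_z=\sum\mathscr R_z(\partial_{S_1}H)\mathscr R_z\cdots(\partial_{S_p}H)\mathscr R_z ,
\end{equation}
where the sum runs over ordered partitions of $S$. Insert this into \as{SC}. The only term containing $\partial_S\rho$ is $\Ls\partial_S\rho$, so
\[
 [(I-\Ls)\partial_S\rho]_k=\frac1{2\pi i}\oint_{\mathscr C_{\ep/2}}f(z)\sum_a[U_z]^{aa}_{kk}\dd z,
\]
where $U_z$ is the sum of $\mathscr R_zX_S\mathscr R_z$ and of the terms of \eqref{eq:dR} with $p\ge2$.

In each term of $e^{\eta\phi^{(l)}}U_z$, move the exponential to the right until it meets the factor whose index set contains $l$. The factors it passes are conjugated, and remain bounded by \eqref{eq:CT} and the induction hypothesis. The factor it meets is then bounded in $\|\cdot\|_{\mathrm F}$, and the remaining factors are bounded in operator norm. Thus $\|e^{\eta\phi^{(l)}}U_z\|_{\mathrm F}\le C$. Lemma~\ref{lem:inv} now gives the first bound in \eqref{eq:ind}, and the other two follow from $\partial_SH=D\partial_S\rho+X_S$.

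Finally, take $S=\{1,\dots,j\}$. The same argument gives $\|e^{\eta\phi^{(l)}}\partial_S\mathscr R_z\|_{\mathrm F}\le C$ on $\mathscr C_{\min\{1,\dO\}}$. Integrating against $\mathfrak o$ and letting $R\to\infty$, we obtain $|\partial_SO^{\mathrm{sc}}_\ell|\le Ce^{-\eta r_{\ell m_l}}$ for every $l$. \qed

\section{Proofs: Sharpness of the Exponents}\label{sec:pfsharp}

The examples consist of a dimerised chain with gap of order $1/n$, with a weakly coupled side atom in every $n$th cell. The non-linearity acts only on these side atoms. The auxiliary notation of this section is independent of that of \S\ref{sec:proofs}, apart from $H$, $K$, $A$ and $D$.

\subsection{The Chain}
Take $u=0$, $\mu=0$ and $N_{\mathrm b}=3$. Place atoms on the first coordinate axis at
\[
 \mathsf x_p=5p,\quad\mathsf y_p=5p+1,\quad\mathsf a_j=5nj+2,\quad\mathsf b_j=5nj+3,\quad\mathsf c_j=5nj+4\qquad(p,j\in\mathbb Z).
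\]
The Hamiltonian $H$ is the direct sum of three parts.
\begin{enumerate}
\item On the first orbitals of the atoms $\mathsf a,\mathsf x,\mathsf b,\mathsf y$, in this order, it is
\[
 \begin{pmatrix}0&V\\V^*&0\end{pmatrix},\qquad
 V=\begin{pmatrix}n^{-1}I&n^{-1/2}P\\0&q\end{pmatrix},
\]
where $(P\xi)_j=\xi_{nj}$ and $(q\xi)_p=e^{1/(2n)}\xi_p-e^{-1/(2n)}\xi_{p-1}$.
\item On the second orbitals of each pair $(\mathsf a_j,\mathsf c_j)$ it is $\big(\begin{smallmatrix}0&t_j\\t_j&1\end{smallmatrix}\big)$ with $t_j=\sqrt2$. This block has eigenvalues $-1$ and $2$.
\item All other orbitals are uncoupled. The third orbital of $\mathsf a_j$ has energy $(-1)^j$, and the rest have energy $1$.
\end{enumerate}
Under small displacements we keep all matrix elements constant, except that
\[
 t_j=\sqrt2+[u(\mathsf c_j)-u(\mathsf a_j)]_1 .
\]
After multiplication by cut-off functions, these matrix elements satisfy \as{TB} with fixed constants.

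Let $\rho$ be the density of $f(H)$. Part (1) is bipartite, so each of its orbitals has occupation $\frac12$. Up to $O(e^{-\beta})$, it follows that $\rho(\mathsf a_j)$ equals $\frac76$ for even $j$ and $\frac{13}6$ for odd $j$, and that $\rho\le\frac12$ on the other atoms. Let $\varsigma$ be a $2$-periodic sequence with $|\varsigma_j|\asymp1$, to be specified below. For $n\ge n_0$ we can choose $v$, with each derivative bounded uniformly in $n,\beta,\delta$, such that
\[
 v=0\text{ on }(-\infty,\tfrac34],\qquad v(\rho(\mathsf a_j))=0,\qquad v'(\rho(\mathsf a_j))=-\frac1{n\varsigma_j}.
\]
Then $H=\Ham(0;\rho)$ and \as{SC} holds.

For $\omega\ge0$ we have
\begin{equation}\label{eq:wire}
 [(q^*q+\omega^2)^{-1}]_{pp'}=\frac{e^{-\kappa|p-p'|}}{2\sinh\kappa},\qquad\text{where }\kappa>0,\quad 2\cosh\kappa=2\cosh\tfrac1n+\omega^2 .
\end{equation}
At $\omega=0$ this gives $\|q^{-1}\|\le Cn$ and $\|Pq^{-1}\|^2=\|P(q^*q)^{-1}P^*\|\le Cn$. Since
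\[
 V^{-1}=\begin{pmatrix}nI&-n^{1/2}Pq^{-1}\\0&q^{-1}\end{pmatrix},
\]
we obtain $\|H^{-1}\|\asymp n$. As $T\le1/n$, it follows that $\df\asymp1/n$ and $\|A\|\le Cn$.

\subsection{The Response of the Side Atoms}
Let $W_{ij}=n^{-1}A_{\mathsf a_i\mathsf a_j}$. Since $f'$ is even, $W$ is translation invariant, and $0\le W\le CI$. Only part (1) contributes to its off-diagonal entries. The partial fraction expansion of $f$ gives
\begin{equation}\label{eq:mats}
 K(x,y)=-\int_0^\infty\re\frac1{(x-i\omega)(y-i\omega)}\,m(\mathrm d\omega),
\end{equation}
where $m=2T\sum_{l\ge0}\delta_{(2l+1)\pi T}$ for $T>0$ and $m(\mathrm d\omega)=\mathrm d\omega/\pi$ for $T=0$.

By the Schur complement formula, the block of $(H-i\omega)^{-1}$ on the first orbitals of the $\mathsf a_j$ is
\[
 \frac i\omega\big[\alpha I+n^{-1}P(q^*q+\omega^2)^{-1}P^*\big]^{-1},\qquad\alpha\coloneqq1+(n\omega)^{-2}.
\]
Put $\alpha'=\sinh(n\kappa)/(2n\sinh\kappa)$ and define $\vartheta>0$ by $\cosh\vartheta=\cosh(n\kappa)+\alpha'/\alpha$. By \eqref{eq:wire}, the inverse of the bracket has Fourier symbol
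\[
 \Big(\alpha+\frac{\alpha'}{\cosh(n\kappa)-\cos k}\Big)^{-1}=\frac1\alpha-\frac{\alpha'/\alpha^2}{\cosh\vartheta-\cos k}.
\]
Its $j$th Fourier coefficient is $-\alpha'e^{-\vartheta|j|}/(\alpha^2\sinh\vartheta)$ for $j\ne0$. Hence \eqref{eq:mats} gives
\[
 W_{0j}=\int e^{-2\vartheta|j|}\,\tilde m(\mathrm d\omega)\quad(j\ne0),\qquad
 \tilde m(\mathrm d\omega)\coloneqq\frac1{n\omega^2}\Big(\frac{\alpha'}{\alpha^2\sinh\vartheta}\Big)^2m(\mathrm d\omega).
\]

The function $\vartheta$ is strictly increasing in $\omega$, and $\vartheta\ge n\kappa\ge1$. Using $\alpha'/\alpha\le\cosh\vartheta$ and \eqref{eq:mats}, the total mass of $\tilde m$ is at most
\[
 \frac Cn\int\frac{m(\mathrm d\omega)}{\omega^2+n^{-2}}=\frac Cn\,K(\tfrac1n,-\tfrac1n)\le C.
\]
On $[1/n,14/n]$ we have $\alpha,\alpha',\vartheta\asymp1$. Since $T\le1/n$, this interval has $\tilde m$-measure at least $c$ and contains at least two points of the support of $\tilde m$.

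The symbol of $W$ is $\mathsf w(\cos k)$, where
\begin{equation}\label{eq:symbol}
 \mathsf w(z)\coloneqq W_{00}+\int\Big(\frac{\sinh2\vartheta}{\cosh2\vartheta-z}-1\Big)\tilde m(\mathrm d\omega).
\end{equation}
This function is holomorphic off $[\cosh2,\infty)$ and maps the upper half-plane into itself. The bounds on $\tilde m$, together with $0\le\mathsf w\le C$ on $[-1,1]$, give
\begin{equation}\label{eq:wprops}
 \mathsf w'\asymp1\text{ on }[-2,2],\qquad\im\mathsf w(i\tau)\asymp\tau\text{ for }0<\tau\le1,\qquad\mathsf w(0)\asymp\mathsf w(1)\asymp1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sharp}: Sharpness}
The columns of $\Ls=-AD$ vanish except at the atoms $\mathsf a_j$, and $\|\Ls\|\le C$. Thus $I-\Ls$ is block triangular, with diagonal blocks $(\varsigma-W)\varsigma^{-1}$ and $I$, and
\begin{equation}\label{eq:dLex}
 \dL^{-1}\asymp1+\|(\varsigma-W)^{-1}\| .
\end{equation}

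Displacing $\mathsf c_j$ changes only $t_j$. Let $c'$ be the derivative of the occupation of $\mathsf a_j$ in part (2) with respect to $t_j$. Differentiating \as{SC} shows that the potential on $\mathsf a_i$ changes at the rate $-c'n^{-1}[(\varsigma-W)^{-1}]_{ij}$. For $i\ne j$, the quantity $O_{\mathsf c_i}$ changes only through this potential. Its derivative with respect to the potential is
\[
 c''=\frac1{2\pi i}\oint\frac{2\,\mathfrak o(z)\dd z}{(z+1)^2(z-2)^2}.
\]
At $T=0$ one finds $c'=-2\sqrt2/27$, and $c''=4/27$ for both the density and the site energy. By continuity, $c'c''\ne0$ for $\beta\ge n_0$. The hypothesis in (b) therefore implies
\begin{equation}\label{eq:decay}
 \sup_{i,j}\,e^{5n\eta|i-j|}\big|[(\varsigma-W)^{-1}]_{ij}\big|<\infty .
\end{equation}

We shall use the following consequence. If $(\varsigma-W)\xi=0$ for a non-zero sequence with $\xi_j=O(e^{\tau|j|})$ and $0\le\tau<2$, then $5n\eta\le\tau$. Indeed, otherwise the double sum $(\varsigma-W)^{-1}(\varsigma-W)\xi$ would converge absolutely, forcing $\xi=0$.

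\emph{Case (i).} Take $\varsigma_j=\mathsf w(0)+(-1)^j\delta$. On the span of the sequences $e^{ikj}$ and $(-1)^je^{ikj}$, the operator $\varsigma-W$ acts by the matrix
\[
 \begin{pmatrix}\mathsf w(0)-\mathsf w(z)&\delta\\\delta&\mathsf w(0)-\mathsf w(-z)\end{pmatrix},\qquad z=\cos k .
\]
For $z\in[-1,1]$, the diagonal entries have opposite signs and size comparable to $|z|$, by \eqref{eq:wprops}. So the determinant has modulus comparable to $z^2+\delta^2$, and the inverse has norm comparable to $(|z|+\delta)^{-1}$. Hence $\dL\asymp\delta$ by \eqref{eq:dLex}.

At $z=i\tau$ the determinant equals $|\mathsf w(i\tau)-\mathsf w(0)|^2-\delta^2$. By \eqref{eq:wprops}, it vanishes for some $0<\tau\le C\delta$. The corresponding $k$ has $|\im k|=\operatorname{arsinh}\tau\le C\delta$. Therefore $\eta\le C\delta/n$.

\emph{Case (ii).} Take $\varsigma_j=\mathsf w(1)+\delta$. Since $\max\sigma(W)=\mathsf w(1)$, we have $\sigma(\Ls)\subset[0,1)$ and $\dL\asymp\delta$. By \eqref{eq:wprops}, $\mathsf w(\cosh\tau)=\mathsf w(1)+\delta$ for some $0<\tau\le C\sqrt\delta$. The sequence $\xi_j=e^{\tau j}$ then shows that $\eta\le C\sqrt\delta/n$.

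\emph{Case (iii).} Take $\varsigma_j=-1$, so that $D\ge0$. The symbol of $(\varsigma-W)^{-1}$ is $\Psi(\cos k)$, where $\Psi=-1/(1+\mathsf w)$ maps the upper half-plane into itself. By \eqref{eq:decay}, the Chebyshev series of $\Psi$ converges in an ellipse that meets the real axis in $\mathcal I=(-\cosh5n\eta,\cosh5n\eta)$. This extension is real on $\mathcal I$ and has positive imaginary part above $\mathcal I$. It is therefore strictly increasing on $\mathcal I$ and has at most one zero there.

Consequently $\mathsf w=-1-1/\Psi$ extends meromorphically across $\mathcal I$, with real values and at most one pole on $\mathcal I$. By Stieltjes inversion in \eqref{eq:symbol}, at most one point $\omega$ in the support of $\tilde m$ can have $\cosh2\vartheta(\omega)\in\mathcal I$. We found two points of the support with $\vartheta\le C$, so $\eta\le C/n$. \qed

\end{document}
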